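# A short proof of the limit theorem for the expectile process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zwingmann and Holzmann showed that the empirical expectile process converges weakly in the hypi-semimetric under a finite second moment, even for distributions with atoms. We give a short elementary proof. The process is exactly a normalized i.i.d. sum divided by an averaged slope, and the random part of that slope is monotone in the level. Monotonicity turns pointwise convergence into hypi-convergence. The proof also covers atoms at the two boundary expectiles, a case in which the arXiv statement of the theorem needs a correction and which the journal version excludes.

## 1. Introduction

Let $Y,Y_1,Y_2,\dots$ be i.i.d. with distribution function $F$ and $EY^2<\infty$, and let $F_n$ be the empirical distribution function. Fix $T=[a,b]$ with $0<a<b<1$, and write $y^\pm=\max(\pm y,0)$. For a distribution function $G$ with finite mean, put

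$$I_t(x,y)=t(y-x)^+-(1-t)(x-y)^+,\qquad I_t(x,G)=\int I_t(x,y)\,dG(y).$$

The *expectile* $\mu_t(G)$ is the unique zero of $I_t(\cdot,G)$. Write $\mu_t=\mu_t(F)$ and $\hat\mu_{n,t}=\mu_t(F_n)$. The *expectile process* is

$$X_n(t)=\sqrt n\,(\hat\mu_{n,t}-\mu_t),\qquad t\in T.$$

Let $Z$ be the centered Gaussian process with continuous paths and covariance $E[I_s(\mu_s,Y)I_t(\mu_t,Y)]$. Its existence is proved in Step 2 below. Set

$$c(t,p)=t(1-p)+(1-t)p,\qquad c_+(t)=c(t,F(\mu_t)),\qquad c_-(t)=c(t,F(\mu_t-)).$$

With $\kappa=\min(a,1-b)$, we have $\kappa\le c\le1$ on $T\times[0,1]$. For $z\in C(T)$, define

$$\Phi z=\frac{z^+}{c_+}-\frac{z^-}{c_-}.$$

Weak convergence is denoted by $\rightsquigarrow$.

### Known results

Expectiles are due to Newey and Powell [5]. Holzmann and Klar [3, Theorems 7 and 8] proved that $X_n(t)\rightsquigarrow\Phi Z(t)$ for each fixed $t$. They also proved that $X_n\rightsquigarrow Z/c_+$ in $C(T)$ when $F$ is continuous near $[\mu_a,\mu_b]$. The recent uniform expansion of Lu and Song [4, Lemma 3.1] assumes the same continuity.

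The strongest result I know for general $F$ is the main theorem of Zwingmann and Holzmann [9, Theorem 1]. It states that $X_n\rightsquigarrow Z/c_+$ in the hypi-semimetric of Bücher, Segers and Volgushev [2]. The arXiv version [9] assumes only $EY^2<\infty$. The journal version [10] adds continuity of $F$ at the boundary points. I rely on the abstract of [10] for this; all numbering and comparisons of proofs refer to [9].

### The result

**Theorem.** *Assume only that $EY^2<\infty$.*

**(a)** *$X_n\rightsquigarrow\Phi Z$ in $(\ell^\infty(T),d_{\rm hypi})$.*

**(b)** *The processes $\Phi Z$ and $Z/c_+$ have the same semicontinuous hulls on $(a,b)$. Suppose that*

$$(1-2e)\,P(Y=\mu_e)=0\quad\text{for }e=a\text{ and }e=b.\tag{E}$$

*Then they have the same hulls on $T$, and $X_n\rightsquigarrow Z/c_+$ in $(\ell^\infty(T),d_{\rm hypi})$.*

**(c)** *If $Y$ is not a.s. constant and (E) fails, then $X_n$ does not converge weakly to $Z/c_+$ in this space.*

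For constant $Y$, all these processes vanish. Thus we prove the statement of [9, Theorem 1] in every case in which it is true, and we find the correct limit in the remaining cases. Since $c_+(t)-c_-(t)=(1-2t)P(Y=\mu_t)$, condition (E) says that $c_+=c_-$ at both endpoints.

### What is new

The main contribution is the proof. The proof in [9] inserts $\hat\mu_n$ into the population equation and then inverts that equation. It uses ten lemmas (7–9, 11–14 and 17–19) and several outside results. We insert $\mu$ into the empirical equation, which leaves no remainder, and observe that the resulting slope depends on the data through a monotone function.

| Ingredient in [9] | Here |
|---|---|
| Uniform consistency of $\hat\mu_n$, imported from [3] | Not needed as an input |
| Bracketing maximal inequality for a remainder process | No remainder; Glivenko–Cantelli suffices |
| Implicit function theorem for one-sided Lipschitz maps | Inequality (3) |
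| Bracketing Donsker theorem | One variance bound and Kolmogorov's criterion |
| Semi-Hadamard differentiability; hypi-calculus for sums, products and quotients; extension from dense sets | One monotonicity inequality, (6) |
| Delta method in semimetric spaces | The portmanteau theorem |

To my knowledge, part (a) with boundary atoms and part (c) are also new. The separate quantile theorems of [9] are not treated here.

Some ingredients are borrowed. Expanding the empirical estimating equation is the classical approach to Z-estimators. Identity (1) is a form of [9, Lemma 11] and is reproved below. The closed-set argument in Step 4 is the usual proof of the extended continuous mapping theorem [6, Theorem 18.11].

## 2. Definitions and classical tools

For $x\in\ell^\infty(T)$, the upper and lower semicontinuous hulls are

$$x_\vee(t)=\lim_{\delta\downarrow0}\ \sup\{x(s):s\in T,\ |s-t|\le\delta\},\qquad x_\wedge=-(-x)_\vee .$$

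We say that $x_k$ *hypi-converges* to $x$ if the following two conditions hold at every $t\in T$, both for $(x_k,x)$ and for $(-x_k,-x)$:

- **(H1)** $\limsup_k x_k(t_k)\le x_\vee(t)$ for every sequence $t_k\to t$ in $T$.
- **(H2)** $x_k(t_k)\to x_\vee(t)$ for some sequence $t_k\to t$ in $T$.

This is convergence in a semimetric $d_{\rm hypi}$, and uniform convergence implies it [2, Section 2.1]. Two functions are at distance zero exactly when their hulls agree.

Weak convergence is meant in the sense of Hoffmann-Jørgensen, after identifying functions at distance zero. By the portmanteau theorem [7, Theorem 1.3.4], if $X$ is Borel measurable, then $X_n\rightsquigarrow X$ if and only if

$$\limsup_n P^{\rm out}(X_n\in A)\le P(X\in A)\quad\text{for every closed }A,$$

where $P^{\rm out}$ is outer probability.

We also use the multivariate central limit theorem, Slutsky's lemma, the Glivenko–Cantelli theorem and Kolmogorov's tightness criterion [1, Theorem 12.3]. The last says that continuous processes $Z_n$ are tight in $C(T)$ if $(Z_n(a))$ is tight and $E(Z_n(t)-Z_n(s))^2\le K(t-s)^2$ for all $n,s,t$.

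## 3. Proof of (a) and (b)

### Step 1. An exact formula

The function $I_t(\cdot,y)$ is continuous, with slope $-t$ to the left of $y$ and slope $-(1-t)$ to the right. By Fubini's theorem,

$$I_t(x,G)-I_t(x',G)=\int_x^{x'}c(t,G(u))\,du .$$

Since $c\ge\kappa$, the function $I_t(\cdot,G)$ has exactly one zero. Take $x'=\mu_t(G)$. As $c(t,\cdot)$ is affine,

$$I_t(x,G)=(\mu_t(G)-x)\;c\Big(t,\int_0^1G\big((1-r)x+r\mu_t(G)\big)\,dr\Big).\tag{1}$$

The definition of $I_t$ also gives

$$I_t(x,y)-I_s(x,y)=(t-s)\,|y-x|.\tag{2}$$

Put $x=\mu_s(G)$, integrate (2) with respect to $G$, and compare with (1). For $s<t$ in $T$, this yields

$$0\le\mu_t(G)-\mu_s(G)\le\frac{t-s}{\kappa}\int|y-\mu_s(G)|\,dG(y).\tag{3}$$

The first inequality is strict unless $G$ is a point mass. So every expectile curve is nondecreasing, hence bounded on $T$, hence Lipschitz on $T$ by (3).

Now take $G=F_n$ and $x=\mu_t$ in (1). We obtain

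$$X_n(t)=\frac{Z_n(t)}{c(t,H_n(t))},\tag{4}$$

where

$$Z_n(t)=\frac1{\sqrt n}\sum_{i=1}^nI_t(\mu_t,Y_i),\qquad H_n(t)=\int_0^1F_n\big((1-r)\mu_t+r\hat\mu_{n,t}\big)\,dr .$$

The function $H_n:T\to[0,1]$ is **nondecreasing**, because $F_n$, $\mu$ and $\hat\mu_n$ all are.

### Step 2. The numerator

The function $I_t(\cdot,y)$ is 1-Lipschitz. Hence (2) and (3) give a constant $K$ such that

$$|I_t(\mu_t,y)-I_s(\mu_s,y)|\le|\mu_t-\mu_s|+|t-s|\,|y-\mu_s|\le K(1+|y|)\,|t-s| .$$

So $Z_n$ has continuous paths. Its summands are i.i.d. and centered, and therefore

$$E\big(Z_n(t)-Z_n(s)\big)^2\le K^2\,E(1+|Y|)^2\,(t-s)^2.\tag{5}$$

The central limit theorem gives convergence of the finite-dimensional distributions, and (5) gives tightness. Thus $Z$ exists and $Z_n\rightsquigarrow Z$ in $C(T)$.

### Step 3. Pointwise convergence is enough

**Lemma.** *Let $z_k\to z$ in $C(T)$, let $h_k:T\to[0,1]$ be nondecreasing, and put $x_k(t)=z_k(t)/c(t,h_k(t))$. If $x_k\to x$ pointwise on $T$, then $x_k$ hypi-converges to $x$.*

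*Proof.* The limit is bounded, since $|x|\le|z|/\kappa$. The hypotheses are preserved under a change of sign, so it suffices to check (H1) and (H2) for $(x_k,x)$.

The continuous functions $g_k(t,p)=z_k(t)/c(t,p)$ converge uniformly on $T\times[0,1]$. They therefore have a common modulus of continuity $\rho$, with $\rho(\delta)\downarrow0$ as $\delta\downarrow0$. Each $g_k(t,\cdot)$ is monotone. For $u\le s\le v$ we have $h_k(u)\le h_k(s)\le h_k(v)$, and so

$$x_k(s)\le\max\{g_k(s,h_k(u)),\,g_k(s,h_k(v))\}\le\max\{x_k(u),x_k(v)\}+\rho(v-u).\tag{6}$$

Given $t_k\to t$, apply (6) with $s=t_k$ and $[u,v]=T\cap[t-\delta,t+\delta]$. This gives

$$\limsup_kx_k(t_k)\le\max\{x(u),x(v)\}+\rho(2\delta).$$

Letting $\delta\downarrow0$ proves (H1).

For (H2), choose $s_j\to t$ with $x(s_j)\to x_\vee(t)$. Then choose $k_1<k_2<\cdots$ such that $|x_k(s_j)-x(s_j)|<1/j$ for $k\ge k_j$. Take $t_k=s_j$ for $k_j\le k<k_{j+1}$. ∎

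### Step 4. Proof of (a)

By Step 2, the Glivenko–Cantelli theorem and Slutsky's lemma,

$$\xi_n:=(Z_n,\|F_n-F\|_\infty)\rightsquigarrow(Z,0)\quad\text{in }C(T)\times\mathbb R.$$

**Claim.** *If $n_k\to\infty$ and $\omega_k$ are sample points with $\xi_{n_k}(\omega_k)\to(z,0)$, then $X_{n_k}(\omega_k)$ hypi-converges to $\Phi z$.*

Write $x_k,z_k,h_k$ for $X_{n_k},Z_{n_k},H_{n_k}$ evaluated at $\omega_k$, and fix $t\in T$. By (4), the number $\varepsilon_k=x_k(t)/\sqrt{n_k}$ tends to $0$ and has the sign of $z_k(t)$. Moreover,

$$h_k(t)=\int_0^1F(\mu_t+r\varepsilon_k)\,dr+o(1).$$

- If $z(t)>0$, then $h_k(t)\to F(\mu_t)$.
- If $z(t)<0$, then $h_k(t)\to F(\mu_t-)$.
- If $z(t)=0$, then $|x_k(t)|\le|z_k(t)|/\kappa\to0$.

In each case $x_k(t)\to\Phi z(t)$, and the Lemma proves the Claim.

We pass to weak convergence. The limit $\Phi Z$ is Borel measurable because $\|\Phi z-\Phi z'\|_\infty\le\|z-z'\|_\infty/\kappa$. Let $A$ be hypi-closed, and let $B_m$ be the closure of

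$$\{\xi_n(\omega):\ n\ge m,\ X_n(\omega)\in A\}.$$

For every $m$, the portmanteau theorem gives

$$\limsup_nP^{\rm out}(X_n\in A)\le\limsup_nP(\xi_n\in B_m)\le P\big((Z,0)\in B_m\big).$$

The sets $B_m$ decrease. If $(z,0)$ lies in all of them, the Claim shows that $\Phi z$ is a hypi-limit of elements of $A$, so $\Phi z\in A$. Letting $m\to\infty$ therefore bounds the left side by $P(\Phi Z\in A)$. This proves (a). ∎

### Step 5. Proof of (b)

We may assume that $Y$ is not a.s. constant, since otherwise $Z=0$. By Step 1, $\mu$ is then continuous and strictly increasing. Hence both $c_-(s)$ and $c_+(s)$ tend to $c_-(t)$ as $s\uparrow t$, and both tend to $c_+(t)$ as $s\downarrow t$.

Let $z\in C(T)$, and let $f$ be any function lying pointwise between $z/c_-$ and $z/c_+$. Then

$$f(t-)=\frac{z(t)}{c_-(t)}\quad(t>a),\qquad f(t+)=\frac{z(t)}{c_+(t)}\quad(t<b).\tag{7}$$

At an interior point $t$, the hulls of $f$ are therefore the smaller and the larger of the two numbers $z(t)/c_\pm(t)$. Under (E) this also holds at the endpoints, where the two numbers coincide. So these hulls do not depend on the choice of $f$. Both $\Phi z$ and $z/c_+$ are such functions, and (b) follows from (a). ∎

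## 4. Proof of (c)

Let $Y$ be nonconstant, and let $e\in\{a,b\}$ satisfy $c_-(e)\ne c_+(e)$. Weak limits are unique in law. By (a), it suffices to find a hypi-Borel functional whose laws under $\Phi Z$ and $Z/c_+$ differ. We use

$$L(f)=f_\vee(e)+f_\wedge(e).$$

Suppose that $f_k$ hypi-converges to $f$. Choose $t_k\to e$ with $f_k(t_k)\ge(f_k)_\vee(e)-1/k$. Then (H1) gives $\limsup_k(f_k)_\vee(e)\le f_\vee(e)$. So $f\mapsto f_\vee(e)$ is upper semicontinuous. Likewise $f\mapsto f_\wedge(e)$ is lower semicontinuous, and $L$ is Borel.

For $f=\Phi Z$ or $f=Z/c_+$, the value $L(f)$ is $f(e)$ plus the one-sided limit of $f$ at $e$. By (7), that limit is the same for both functions. Hence

$$E\,L(\Phi Z)-E\,L(Z/c_+)=\Big(\frac1{c_+(e)}-\frac1{c_-(e)}\Big)\,E\big[Z(e)^-\big].$$

Now $I_e(\mu_e,y)$ vanishes only at $y=\mu_e$, so $Z(e)$ has positive variance. The right side is therefore nonzero. ∎

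**Example.** Let $Y$ be uniform on $\{0,1,3\}$. Then $\mu_{1/3}=1$, $c_-(1/3)=4/9$ and $c_+(1/3)=5/9$. So the literal statement of [9, Theorem 1] fails on every interval with endpoint $1/3$. The hull identities used in the proof of [9, Lemma 9] require approaching a level from both sides, which is impossible at an endpoint.

## 5. Two by-products

Nothing in this section is needed for the Theorem. We assume (E) and discard the trivial case of constant $Y$.

**Corollary 1.** *$X_n\rightsquigarrow Z/c_+$ in the space of càdlàg functions on $T$ with Skorokhod's $M_1$ topology.*

*Proof.* We use Skorokhod's criterion [8, Theorem 12.5.1]. Càdlàg functions $x_k$ converge in $M_1$ to a càdlàg function $x$ if they converge pointwise on a dense set containing $a$ and $b$, and

$$\lim_{\delta\downarrow0}\ \limsup_k\ \sup_{u<s<v,\ v-u\le\delta}\operatorname{dist}\big(x_k(s),[x_k(u),x_k(v)]\big)=0 .$$

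Here the brackets denote the segment between the two values.

In the setting of the Claim, each $x_k$ is continuous by (3), and $z/c_+$ is càdlàg by (7). Inequality (6), applied to $x_k$ and to $-x_k$, bounds the supremum by $\rho(\delta)$. Also $x_k\to\Phi z$ pointwise, and $\Phi z=z/c_+$ outside the countable set $\{c_-\ne c_+\}$, which contains neither endpoint.

So the Claim holds in $M_1$ with limit $z/c_+$. The rest of Step 4 applies unchanged, since $M_1$ is metrizable and weaker than the uniform topology. ∎

The second corollary is the bootstrap theorem [9, Theorem 4], under (E). Let $F_n^*$ be the empirical distribution function of an i.i.d. sample $Y_1^*,\dots,Y_n^*$ from $F_n$, and put $X_n^*(t)=\sqrt n\,(\mu_t(F_n^*)-\hat\mu_{n,t})$.

**Corollary 2.** *Almost surely, conditionally on $Y_1,Y_2,\dots$, we have $X_n^*\rightsquigarrow Z/c_+$ in $(\ell^\infty(T),d_{\rm hypi})$.*

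*Proof.* Almost every data sequence satisfies $\|F_n-F\|_\infty\to0$ and $\int y^2dF_n\to EY^2$. Fix such a sequence. Then $y^2$ is uniformly integrable under $(F_n)$, and $\int g\,dF_n\to\int g\,dF$ for every continuous $g$ of at most quadratic growth. By (1),

$$|\hat\mu_{n,t}-\mu_t|\le|I_t(\mu_t,F_n)|/\kappa\to0\quad\text{for each }t.$$

By (3), the curves $\hat\mu_n$ are then bounded and Lipschitz uniformly in $n$.

Identity (1) with $G=F_n^*$ and $x=\hat\mu_{n,t}$ gives $X_n^*=Z_n^*/c(\cdot,H_n^*)$, where

$$Z_n^*(t)=\frac1{\sqrt n}\sum_{i=1}^nI_t(\hat\mu_{n,t},Y_i^*),\qquad H_n^*(t)=\int_0^1F_n^*\big((1-r)\hat\mu_{n,t}+r\mu_t(F_n^*)\big)\,dr .$$

Again $H_n^*$ is nondecreasing. The summands of $Z_n^*$ are centered and differ from $I_t(\mu_t,Y_i^*)$ by at most $|\hat\mu_{n,t}-\mu_t|$. So their covariances converge to those of $Z$, and uniform integrability gives Lindeberg's condition. The argument for (5) applies with a constant independent of $n$. Hence $Z_n^*\rightsquigarrow Z$ in $C(T)$.

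The Dvoretzky–Kiefer–Wolfowitz inequality bounds the conditional probability of $\|F_n^*-F_n\|_\infty>\varepsilon$ by $2\exp(-2n\varepsilon^2)$. Thus $(Z_n^*,\|F_n^*-F\|_\infty)\rightsquigarrow(Z,0)$.

It remains to prove the Claim for the starred objects, with limit $z/c_+$. By Helly's selection theorem, every subsequence of $(h_k)$ has a further subsequence that converges pointwise on $T$, say to $h$. Both expectiles in the integral defining $h_k(t)$ tend to $\mu_t$, so $F(\mu_t-)\le h(t)\le F(\mu_t)$. Along this subsequence, the Lemma shows that $x_k$ hypi-converges to $z/c(\cdot,h)$. By Step 5, that function has the same hulls as $z/c_+$. Hence the whole sequence hypi-converges to $z/c_+$, and the rest of Step 4 completes the proof. ∎
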